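\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\local}{\mathsf{LOCAL}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\wcol}{wcol}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{Five-Coloring Planar Graphs in $\mpc$:\\
$O(\log\log n)$ Rounds with Strongly Sublinear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs can be colored with five colors in $O(\log n)$ distributed rounds [Postle, FOCS'19]. In the \emph{Massively Parallel Computation ($\mpc$)} model with $n^{\delta}$ memory per machine, faster algorithms have so far needed more colors. The best bounds are $7$ colors in $\widetilde O(\sqrt{\log n})$ rounds and $O(\log\log n/\log\log\log n)$ colors in $\poly\log\log n$ rounds, with a trade-off in between [Mitrovi\'c, Pan, and Sheu, 2026].

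We give a deterministic algorithm that $5$-colors, and even $5$-list-colors, every planar graph in $O(\log\log n)$ rounds with $O(n^{1+\eps})$ total memory. With linear total memory it takes $O(\log^2\log n)$ rounds. It needs no embedding and no bound on the degrees. Under the 1-vs-2-cycles conjecture, $O(\log\log n)$ rounds are optimal among component-stable algorithms, and we show that four colors cannot be achieved in $o(\log n)$ rounds. The algorithm extends to every fixed surface, and it gives a constant number of colors on every proper minor-closed class.

Our main tool is a voting procedure for minor-free graphs. In $O(\log r)$ rounds, it sets aside a $1/q$ fraction of the nodes so that every $r$-hop neighborhood in the rest of the graph has size $\poly(q,r)$ and is stored on one machine.
\end{abstract}

\section{Introduction}

\paragraph{Coloring Planar Graphs in Parallel}
Every planar graph has a $4$-coloring, and it can be colored from arbitrary lists of five colors per node~\cite{Tho94}, though not always from lists of four~\cite{Voi93}. How close a fast parallel or distributed algorithm can come to these bounds is a classical question. In the $\local$ model, Goldberg, Plotkin, and Shannon~\cite{GPS88} obtained seven colors in $O(\log n)$ rounds. Three decades later, Aboulker et al.~\cite{ABBE18} reached six colors in $O(\log^3 n)$ rounds, and Chechik and Mukhtar~\cite{CM19} did so in $O(\log n)$ rounds. Postle~\cite{Pos19} then obtained five colors in $O(\log n)$ rounds. In that model, logarithmic time is necessary for any constant number of colors, already on trees~\cite{Lin92}.

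\paragraph{Massively Parallel Computation Model}
In the $\mpc$ model~\cite{KSV10,GSZ11}, the nodes and edges of the input are spread arbitrarily over machines that hold $S$ words each. A word has $O(\log n)$ bits and can store a node identifier or a color. In a round, each machine performs an arbitrary computation on its data and then sends and receives at most $S$ words. We work in the \emph{low-memory} regime, where $S=O(n^\delta)$ for an arbitrarily small constant $\delta>0$. The sum of the memories of all machines is the \emph{total memory}.

A step-by-step simulation of Postle's algorithm takes $O(\log n)$ $\mpc$ rounds. As all machines can talk to each other, one may hope to be exponentially faster.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\textbf{Planar Coloring in Low-Memory $\mpc$:}

\noindent Can planar graphs be colored with a constant number of colors in $\poly\log\log n$ rounds? If so, what is the smallest such constant?
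\end{mdframed}

\paragraph{Related Work}
For forests, Ghaffari, Grunau, and Jin~\cite{GGJ20} obtained four colors in $O(\log\log n)$ rounds, and Grunau et al.~\cite{GLMPU23} obtained three, deterministically and with linear total memory. For graphs of arboricity $\lambda$, Ghaffari and Grunau~\cite{GG25} use $O(\lambda\log\log n)$ colors in $\poly\log\log n$ rounds.

The best bounds we know of for planar graphs come from the general trade-off of Mitrovi\'c, Pan, and Sheu~\cite{MPS26}. If a graph has an orientation of out-degree $\alpha$, they color it with $(2+\eps)(t+1)\alpha+1$ colors in $\log^{1/(t+2)}n\cdot\poly\log\log n$ rounds, for any integer $t\ge0$. Planar graphs can have $\alpha=3$, so this guarantee never drops below seven colors. In $\poly\log\log n$ rounds it gives $O(\log\log n/\log\log\log n)$ colors. They ask whether $O(\alpha)$ colors are possible in that time. Our results answer this for every proper minor-closed class.

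\subsection{Limitations of Known Exponentiation Techniques}

The $\local$ algorithms above all \emph{peel} the graph. They repeatedly remove a constant fraction of the nodes and then color them in reverse order. The standard way to accelerate such a process is \emph{graph exponentiation}~\cite{LW10}, in which every node learns its $r$-hop ball in $O(\log r)$ rounds by doubling the radius. This requires the balls to fit on a machine, which fails already for a star. The known remedies do not seem to reach five colors.

\paragraph{Ignoring High Degrees}
Only $O(n/q)$ nodes of a planar graph have degree above $q$. Without them, $r$-hop balls have at most about $q^r$ nodes. This bound is useful only if $r\log q=O(\log n)$. A phase then shrinks the graph by a guaranteed factor of only $\min\{q,2^{O(r)}\}\le 2^{O(\sqrt{\log n})}$, which leads to about $\sqrt{\log n}$ phases.

\paragraph{Pruned Exponentiation}
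In~\cite{GG25,MPS26}, a node keeps its view small by discarding the heaviest branches. The discarded edges are paid for with additional colors, and with five colors there are none to spare.

\paragraph{Balanced Exponentiation}
In~\cite{GLMPU23}, a node of a forest explores all directions except one. This uses that every edge is a cut. In a planar graph, the part behind a blocked edge may be reachable along many other routes.

\subsection{Our Results}

All our algorithms are deterministic, work for every constant $\delta>0$, and receive the graph without an embedding.

\begin{theorem}\label{thm:fast}
For every constant $\eps>0$, any $n$-node planar graph with a list of five colors per node can be colored from its lists in $O(\log\log n)$ low-memory $\mpc$ rounds with $O(n^{1+\eps})$ total memory.
\end{theorem}

With optimal total memory, our bound is larger by a factor of $\log\log n$. We do not know whether this loss can be avoided.

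\begin{theorem}\label{thm:linear}
The same problem can be solved in $O(\log^2\log n)$ low-memory $\mpc$ rounds with $O(n)$ total memory.
\end{theorem}

\begin{theorem}\label{thm:classes}
The bounds of Theorems~\ref{thm:fast} and~\ref{thm:linear} also hold for the following problems.
\begin{enumerate}[a)]
\item Fix a surface $\Sigma$ and $g\in\{3,4,5\}$. Given a graph of girth at least $g$ that is embeddable in $\Sigma$, with lists of size $8-g$, find a list coloring or report that there is none.
\item Fix a proper minor-closed class whose members have average degree at most $d$. Color a given member from lists of size $\lfloor d\rfloor+1$.
\end{enumerate}
\end{theorem}

For planar graphs, the coloring in part a) always exists. For $g=3$ and $g=5$ this is due to Thomassen~\cite{Tho94,Tho95}, and triangle-free planar graphs are $3$-degenerate.

The \emph{1-vs-2-cycles conjecture} states that no low-memory $\mpc$ algorithm with polynomial total memory distinguishes one $n$-cycle from two $n/2$-cycles in $o(\log n)$ rounds with high probability. It implies that \emph{component-stable} algorithms need $\Omega(\log\log n)$ rounds to color forests with any constant number of colors~\cite{GKU19,CDP24}; see also~\cite{GGJ20}. On planar graphs our algorithms are component-stable: the output on a component depends only on that component, including its identifiers and lists, and on $n$. Theorem~\ref{thm:fast} is thus conditionally optimal among such algorithms. The number of colors is conditionally optimal among all algorithms.

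\begin{theorem}\label{thm:lower}
Assume the 1-vs-2-cycles conjecture, and let $g\in\{3,4,5\}$. No $o(\log n)$-round low-memory $\mpc$ algorithm with polynomial total memory finds, with high probability, a $(7-g)$-coloring of every $(7-g)$-colorable planar graph of girth at least $g$.
\end{theorem}

Under the conjecture, the answer to our question is therefore exactly five.

\subsection{Our Approach in a Nutshell}

The algorithm works in phases. A phase \emph{freezes} a few nodes, gathers the balls in the rest of the graph, and uses them to carry out many peeling steps at once.

\subsubsection*{Gathering}
Suppose that all balls of the current radius have at most $Q$ nodes. After doubling the radius they have at most $Q^2$ nodes, and we want to return to $Q$ by freezing a small set. Such a set exists in a planar graph, but each machine sees only a tiny part of the graph, and we can spend only $O(1)$ rounds.

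\paragraph{Cut}
Each node finds a small set that cuts its own ball, so that all distance-bounded neighborhoods inside it become small. Different nodes may choose unrelated cuts, and the union of the cuts may be the whole graph.

\paragraph{Vote}
We freeze only those nodes that occur in many cuts. To see why this helps, we use that every large ball in a minor-free graph can be blamed on one of a few \emph{hubs}. The surroundings of a hub lie in the balls of many voters, and each of them has cut these surroundings. If a short path from the hub avoids the frozen nodes, then it avoids most of these cuts, so few nodes are reachable in this way. Hence few nodes still have a large ball, and we freeze these as well. The hubs appear only in the analysis.

\subsubsection*{Peeling and Extension}
We run Postle's peeling process~\cite{Pos19}, except that frozen nodes are never removed. The graph keeps shrinking geometrically until its size is comparable to the number of frozen nodes. No edge is ignored, so no color is lost. In the end we color the removed nodes in reverse order. Each coloring decision depends directly on only $O(1)$ others, so plain exponentiation suffices for this part.

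\section{Algorithm Overview and Roadmap}\label{sec:overview}

We first fix notation and quote two structural results. We then state our three lemmas and derive the upper bounds from them.

\paragraph{Notation and Primitives}
Logarithms are to base $2$. The \emph{$r$-ball} $B_H(v,r)$ is the set of nodes at distance at most $r$ from $v$ in $H$. The \emph{$r$-view} of $v$ in $H$ consists of the adjacency lists in $H$ of all nodes of $B_H(v,r)$. Sorting and prefix sums take $O(1)$ rounds~\cite{GSZ11}. We use them without further mention to compute degrees, to form induced subgraphs, and to answer batches of lookups, with total memory proportional to the size of the data and the answers. These operations also apply to nodes whose edges are spread over several machines.

\paragraph{Weak Coloring Numbers}
Given a linear order on the nodes of $H$, a node $v$ \emph{weakly $r$-reaches} a node $x$ if there is a $v$--$x$ path with at most $r$ edges on which $x$ is the largest node. In particular, $v$ weakly $r$-reaches itself. The \emph{weak $r$-coloring number} $\wcol_r(H)$~\cite{KY03} is the least $w$ for which some order lets every node weakly $r$-reach at most $w$ nodes. It does not increase if we decrease $r$ or pass to a subgraph. Moreover, $|E(H)|\le\wcol_1(H)\,|V(H)|$.

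\begin{fact}[van den Heuvel et al.~\cite{HOQRS17}]\label{fact:wcol}
If $H$ has no $K_h$ minor, where $h\ge4$, then $\wcol_r(H)\le\binom{r+h-2}{h-2}(h-3)(2r+1)$.
\end{fact}

\paragraph{Deletable Pockets}
Following~\cite{Pos19}, a \emph{$C$-pocket} of $G$ is a connected induced subgraph $P$ with at most $C$ nodes, each of degree at most $C$ in $G$. It is \emph{$k$-deletable} if $P$ can be colored from every assignment of lists in which each $u\in V(P)$ has at least $k-(\deg_G(u)-\deg_P(u))$ colors. Both properties depend only on $P$ and on the degrees of its nodes in $G$.

\begin{fact}[Postle {\cite[Lemma 3.1]{Pos19}}]\label{fact:pockets}
For every surface $\Sigma$, of Euler genus $\gamma$, there is a constant $C_0$ such that the following holds. If $G$ is embeddable in $\Sigma$, has girth at least $g\in\{3,4,5\}$, and has $N\ge C_0\gamma$ nodes, then at least $N/(2C_0)$ of its nodes lie in $(8-g)$-deletable $C_0$-pockets.
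\end{fact}

Let $k$ be a constant. We call a graph class \emph{$k$-reducible} if it is closed under induced subgraphs and there is an integer $C\ge10$ such that every member $G$ satisfies the following.
\begin{enumerate}[(R1)]
\item $\wcol_r(G)\le C^r$ for all $r\ge1$.
\item If $G$ has $N\ge C$ nodes, then at least $N/C$ of them lie in $k$-deletable $C$-pockets.
\end{enumerate}

Our main technical result is the following lemma, which is proved in Section~\ref{sec:gathering}.

\begin{lemma}[Gathering]\label{lem:gather}
Let $G$ have $N$ nodes, and let $r\ge2$ and $q$ be integers with $q\ge\max\{\wcol_r(G),10r\}$ and $q^{45}=O(n^\delta)$. In $O(\log r)$ rounds and with $O(Nq^{45})$ total memory, one can compute a set $F$ of at most $N/q$ nodes such that all $r$-balls of $G-F$ have at most $q^{15}$ nodes. Moreover, for every $v\notin F$, some machine holds the $r$-view of $v$ in $G-F$.
\end{lemma}

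The next two lemmas are proved in Section~\ref{sec:peeling}. In both, $G$ is an $N$-node member of a $k$-reducible class with constant $C$, and every node has a list of $k$ colors. Further, $a$ is a sufficiently large constant that depends only on $C$, and $t\ge3C$ is an integer with $2^{at}=O(n^\delta)$.

\begin{lemma}[Peeling]\label{lem:peel}
In $O(\log t)$ rounds and with $O(N2^{at})$ total memory, one can compute an induced subgraph $G'$ of $G$ with at most $\max\{C,\,2^{-t/C}N\}$ nodes, together with a record of $O(1)$ words for each removed node, to which Lemma~\ref{lem:extend} applies.
\end{lemma}

\begin{lemma}[Extension]\label{lem:extend}
Given these records and any list coloring of $G'$, one can compute a list coloring of $G$ in $O(\log t+\log^*n)$ rounds with $O(N2^{at})$ total memory.
\end{lemma}

To combine the lemmas, we hand the memory of removed nodes to the remaining ones, so that the budget per node grows doubly exponentially. This technique was used by Andoni et al.~\cite{ASSWZ18} for connectivity and by Brandt, Fischer, and Uitto~\cite{BFU18} for rooting trees.

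\begin{theorem}\label{thm:general}
Fix a $k$-reducible class, and let $2\le K\le n$. Given an $n$-node member with lists of size $k$, one can find a list coloring, or report that there is none, with $O(Kn)$ total memory in
\[
O\Bigl(\log\log n\cdot\Bigl(1+\log\frac{\log n}{\log K}\Bigr)\Bigr)\ \text{rounds.}
\]
\end{theorem}

\begin{proof}
Define
\[
s_0=\log K,\qquad
t_j=\max\Bigl\{3C,\ \Bigl\lfloor\frac{\min\{s_j,\ \delta\log n\}}{a}\Bigr\rfloor\Bigr\},\qquad
s_{j+1}=s_j+\frac{t_j}{C}.
\]
For $j=0,1,\ldots$, as long as $s_j<\log(Kn)$, phase $j$ applies Lemma~\ref{lem:peel} with parameter $t_j$ to the current graph. By induction, phase $j$ starts with at most $\max\{C,\,Kn/2^{s_j}\}$ nodes. Since $2^{at_j}=O(\min\{2^{s_j},n^\delta\})$, the lemma is applicable and uses $O(Kn)$ total memory. The records of all phases take $O(n)$ words.

After the last phase, at most $C$ nodes remain. One machine computes the lexicographically first list coloring of the graph they induce. If there is none, then the input has none either. Otherwise, we apply Lemma~\ref{lem:extend} to the phases in reverse order, within the same memory bounds.

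We have $t_j\ge\min\{s_j,\delta\log n\}/(2a)$. So $s_j$ grows by a constant factor per phase until it reaches $\delta\log n$, and by an additive $\Omega(\log n)$ from then on. As $\log(Kn)\le2\log n$, there are $O(1+\log(\log n/\log K))$ phases. Each takes $O(\log\log n)$ rounds in either direction, because $t_j=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fast}, \ref{thm:linear}, and~\ref{thm:classes}]
Each class in these theorems is closed under induced subgraphs and excludes a fixed complete graph as a minor. By Fact~\ref{fact:wcol}, it satisfies (R1) for all large $C$. For graphs of girth at least $g$ on a fixed surface, Fact~\ref{fact:pockets} gives (R2) with $k=8-g$ for all large $C$. This includes planar graphs with $k=5$, where a coloring always exists~\cite{Tho94}.

For part b) of Theorem~\ref{thm:classes}, let $k=\lfloor d\rfloor+1$. At most a $d/k<1$ fraction of the nodes have degree at least $k$, and every other node forms a $k$-deletable $k$-pocket on its own. So (R2) again holds for large $C$.

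It remains to apply Theorem~\ref{thm:general} with $K=n^\eps$, where we may assume $\eps\le1$, and with $K=2$.
\end{proof}

The schedule $t_0,t_1,\ldots$ does not depend on the input graph beyond $n$. The lexicographically first coloring is determined componentwise, and so is every choice in the next two sections. This gives the component stability claimed in the introduction.

\section{Peeling and Extension}\label{sec:peeling}

In this section, \emph{pocket} means $k$-deletable $C$-pocket. Removing pockets and later recoloring them is Postle's algorithm~\cite{Pos19}. We show that it tolerates frozen nodes and that both of its directions can be compressed.

\subsection{Peeling Around Frozen Nodes}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Let $r=Ct$ and $q=C^r$. Then $q\ge10r$, and $q\ge\wcol_r(G)$ by (R1). For $a\ge45C\log C$ we have $q^{45}\le2^{at}$. We can thus apply Lemma~\ref{lem:gather} within the stated bounds. We call the nodes of the resulting set $F$ \emph{frozen}.

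\paragraph{Algorithm}
Let $G_0=G$. For $i=0,\ldots,t-1$, let the \emph{layer} $U_i$ consist of all nodes that lie in a pocket of $G_i$ disjoint from $F$, and let $G_{i+1}=G_i-U_i$. We return $G'=G_t$. For $v\in U_i$, let $P_v$ be the lexicographically first such pocket that contains $v$. All nodes of $P_v$ belong to $U_i$. The record of $v$ consists of $i$, of $P_v$, and of the color lists and the neighbors in $G_i$ of the nodes of $P_v$. It has $O(1)$ words.

\paragraph{Simulation}
Frozen nodes are never removed. The degree in $G_i$ of an unfrozen node is therefore its number of frozen neighbors plus its number of surviving neighbors in $G-F$. We annotate every node in every view with the former number.

A pocket that contains $v$ and avoids $F$ lies within distance $C-1$ of $v$ in $G-F$. So whether $v\in U_i$, and if so the pocket $P_v$, can be determined once we know which nodes of $B_{G-F}(v,C)$ belong to $G_i$. By induction on $i$, the annotated $Ct$-view of $v$ suffices to do this for all $i<t$ without communication. Once all nodes know their layers, $O(1)$ more rounds complete the records.

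\paragraph{Progress}
Let $N_i=|V(G_i)|$. We may assume $N_t\ge C$, so (R2) applies to every $G_i$. If a node lies in a pocket of $G_i$ that meets $F$, then it is joined to a frozen node by a path of at most $C-1$ edges, all of whose nodes have degree at most $C$ in $G_i$. There are at most $C^C|F|$ such nodes. Hence
\[
N_{i+1}\le\Bigl(1-\frac1C\Bigr)N_i+C^C\,\frac Nq,
\qquad\text{and therefore}\qquad
N_t\le e^{-t/C}N+C^{\,C+1-Ct}N.
\]
For $t\ge3C$, each of the last two terms is at most $\frac12\cdot2^{-t/C}N$.
\end{proof}

\subsection{Extending the Coloring}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Say that two nodes $u\ne v$ of the same layer $U_i$ \emph{conflict} if $P_u$ and $P_v$ intersect or are joined by an edge. They then have distance less than $2C$ in $G[U_i]$, a graph of maximum degree at most $C$. The conflict graph thus has maximum degree at most $C^{2C}$, and it can be built in $O(1)$ rounds. Linial's algorithm~\cite{Lin92}, run on all layers at once, splits it into independent \emph{groups} $1,\ldots,\chi$ in $O(\log^*n)$ rounds. Here $\chi$ depends only on $C$.

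\paragraph{A Slow Process}
Start from the given coloring of $G_t$. Go through the layers $i=t-1,\ldots,0$, and within a layer through the groups in order. When it is the turn of $v\in U_i$, \emph{operation $v$} erases all colors on $P_v$. It then gives $P_v$ the lexicographically first list coloring that is compatible with the currently colored neighbors outside $P_v$.

At that time, only nodes of $G_i$ are colored. So these neighbors forbid at most $\deg_{G_i}(u)-\deg_{P_v}(u)$ colors for each $u\in V(P_v)$. As $P_v$ is $k$-deletable in $G_i$, the required coloring exists. Simultaneous operations do not conflict, so the partial coloring stays proper. After layer $i$ has been processed, all of $G_i$ is colored. The process thus ends with a list coloring of $G$ after $\chi t$ steps.

\paragraph{Simulation}
The pocket $P_v$ has at most $C^2$ neighbors $y$ in $G_i-V(P_v)$. For each of them, draw an arc from operation $v$ to the latest earlier operation whose pocket contains $y$. If there is no such operation, then either $y$ lies in $G_t$ and has its given color, or $y$ is still uncolored. We store this information with $v$. All of this takes $O(1)$ rounds. The result of operation $v$ is now determined by its stored data and the results of its out-neighbors.

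The arcs form an acyclic graph of out-degree at most $C^2$ in which every path has fewer than $\chi t$ arcs. Each operation therefore reaches at most $C^{2\chi t}$ operations. By repeated doubling, it collects their data and arcs in $O(\log t)$ rounds, using $O(C^{4\chi t})$ words. This is $O(2^{at})$ for $a\ge4\chi\log C$. It then computes its result locally. Finally, every removed node takes its color from the last operation whose pocket contains it.
\end{proof}

\section{Gathering Balls}\label{sec:gathering}

We now prove Lemma~\ref{lem:gather}. We first show how one vote shrinks the balls polynomially, and then combine this with graph exponentiation.

\subsection{Ball Reduction via Cut-and-Vote}

Let $\wcol_r(H)\le q$, and fix an order that witnesses this. The \emph{territory} $T(x)$ of a node $x$ is the set of nodes that weakly $r$-reach $x$. Sets of this kind are the clusters in the neighborhood covers of Grohe, Kreutzer, and Siebertz~\cite{GKS17}. We use three immediate properties.
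\begin{enumerate}[(T1)]
\item Every node lies in at most $q$ territories. Hence at most $q|V(H)|/s$ territories have more than $s$ nodes, for any $s>0$.
\item If $x$ is the largest node on a $v$--$z$ path with at most $r$ edges, then $v,z\in T(x)$.
\item $T(x)\subseteq B_H(x,r)$.
\end{enumerate}

A machine that knows a whole graph can easily make its balls small.

\begin{claim}\label{claim:cut}
If $\wcol_r(J)\le q$ and $m\ge1$, then there is a set $Y$ of at most $q|V(J)|/m$ nodes such that every $r$-ball of $J-Y$ has at most $qm$ nodes.
\end{claim}

\begin{proof}
Consider the territories of $J$ and let $Y=\{x:|T(x)|>m\}$. The bound on $|Y|$ follows from (T1). By (T2), every node of $B_{J-Y}(v,r)$ lies in a territory $T(x)$ with $v\in T(x)$ and $x\notin Y$. There are at most $q$ such territories, each with at most $m$ nodes.
\end{proof}

\paragraph{Cut-and-Vote Algorithm}
The input is a graph $H$ and positive integers $r,q,m$ such that $\wcol_r(H)\le q$, $r+1\le q$, and all $r$-balls of $H$ have at most $m^2$ nodes. Let $\tau=mq^4$.
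\begin{enumerate}[1.]
\item Every node $c$ applies Claim~\ref{claim:cut} to $J_c=H[B_H(c,r)]$. It picks the lexicographically first set $Y_c\subseteq V(J_c)$ of at most $qm$ nodes such that all $r$-balls of $J_c-Y_c$ have at most $qm$ nodes. It casts one vote for each node of $Y_c$.
\item Let $F_1$ be the set of nodes with at least $\tau/(2q)$ votes, and let $H'=H-F_1$.
\item Let $F_2$ be the set of nodes $v$ of $H'$ with $|B_{H'}(v,r)|>q\tau$. Delete $F_1\cup F_2$.
\end{enumerate}

\begin{lemma}[Ball Reduction]\label{lem:vote}
The algorithm deletes at most $4|V(H)|/q^2$ nodes, and all $r$-balls of the remaining graph have at most $mq^5$ nodes.
\end{lemma}

\begin{proof}
The bound on the balls holds by the definition of $F_2$, as $q\tau=mq^5$. Let $N=|V(H)|$. At most $Nqm$ votes are cast, so
\[
|F_1|\le Nqm\cdot\frac{2q}{\tau}=\frac{2N}{q^2}.
\]
It remains to bound $|F_2|$. Consider the territories of the whole graph $H$, and call $x$ a \emph{hub} if $|T(x)|>\tau$. By (T1), there are at most $qN/\tau$ hubs. For a hub $x$, let $\ell(x)$ be the largest $\ell\in\{0,\ldots,r\}$ with $|B_H(x,r-\ell)|\ge\tau$. By (T3), this is well defined.

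\begin{claim}\label{claim:near}
Every $v\in F_2$ lies in $B_{H'}(x,\ell(x))$ for some hub $x\notin F_1$.
\end{claim}

\begin{proof}
For each $z\in B_{H'}(v,r)$, fix a shortest $v$--$z$ path in $H'$ and assign $z$ to the largest node $x$ on it. Then $x\notin F_1$, and $v,z\in T(x)$ by (T2). There are more than $q\tau$ nodes $z$, while $v$ lies in at most $q$ territories. So more than $\tau$ nodes are assigned to the same $x$, and this $x$ is a hub.

Let $d$ be the distance from $v$ to $x$ in $H'$. Every node assigned to $x$ is within distance $r-d$ of $x$. Thus $|B_H(x,r-d)|\ge\tau$, which gives $d\le\ell(x)$.
\end{proof}

\begin{claim}\label{claim:few}
Every hub $x\notin F_1$ satisfies $|B_{H'}(x,\ell(x))|\le2qm$.
\end{claim}

\begin{proof}
Write $\ell=\ell(x)$, and fix a set $Z$ of exactly $\tau$ nodes of $B_H(x,r-\ell)$. By the triangle inequality, $B_H(x,\ell)\subseteq V(J_c)$ for every $c\in Z$. Call a pair $(v,c)\in B_{H'}(x,\ell)\times Z$ \emph{uncut} if $J_c-Y_c$ contains an $x$--$v$ path with at most $r$ edges. By the choice of $Y_c$, each $c$ is in at most $qm$ uncut pairs.

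Now let $v\in B_{H'}(x,\ell)$, and take an $x$--$v$ path in $H'$ with at most $\ell$ edges. This path lies in $J_c$ for every $c\in Z$. It has at most $r+1\le q$ nodes, and each of them received fewer than $\tau/(2q)$ votes. So it meets $Y_c$ for fewer than $\tau/2$ nodes $c$, and $v$ is in more than $\tau/2$ uncut pairs. Counting the uncut pairs in both ways gives $|B_{H'}(x,\ell)|\cdot\tau/2\le\tau qm$.
\end{proof}

Together, the two claims give $|F_2|\le(qN/\tau)\cdot2qm=2N/q^2$.
\end{proof}

\subsection{Exponentiation with Small Balls}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
Let $Q=q^{15}$. We maintain a set $F$ and a radius $\rho\le r$ with the following invariant. All $\rho$-balls of $H=G-F$ have at most $Q$ nodes, and every node of $H$ has its $\rho$-view in $H$ stored on one machine.

\paragraph{Initialization}
Let $\rho=1$, and let $F$ be the set of nodes of degree at least $Q$. As $G$ has at most $qN$ edges, $|F|\le2qN/Q\le2N/q^2$. The $1$-views are collected in $O(1)$ rounds.

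\paragraph{Doubling}
Let $\rho'=\min\{2\rho,r\}$. Every node fetches the views of all nodes in its $\rho$-ball, and from these it obtains its $\rho'$-view. All $\rho'$-balls have at most $Q^2=q^{30}$ nodes. We now run cut-and-vote twice with radius $\rho'$ and add the deleted nodes to $F$. This is allowed because $\wcol_{\rho'}(H)\le\wcol_r(G)\le q$ and $\rho'+1\le q$. By Lemma~\ref{lem:vote}, the first run, with $m=q^{15}$, leaves balls of at most $q^{20}$ nodes. The second run, with $m=q^{10}$, leaves balls of at most $q^{15}=Q$ nodes.

\paragraph{Rounds and Memory}
All degrees in $H$ are below $Q$. So a node fetches at most $Q$ views of $O(Q^2)$ words each, and $O(Q^3)=O(q^{45})$ words per node suffice throughout. Each node $c$ computes $Y_c$ from its view, and the votes are counted by sorting. After each deletion, a node looks up which of the nodes named in its view were deleted. Deletions only increase distances, so it can compute its new view from the old one. In particular, it can test whether it belongs to $F_2$. Hence one doubling takes $O(1)$ rounds and establishes the invariant for $\rho'$.

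\paragraph{Size of $F$}
We reach $\rho=r$ after $\lceil\log r\rceil\le r$ doublings, and each adds at most $8N/q^2$ nodes to $F$. Therefore $|F|\le(2+8r)N/q^2\le10rN/q^2\le N/q$.
\end{proof}

\section{Hardness of Saving One More Color}\label{sec:lower}

We reduce from the 1-vs-2-cycles problem. The graphs in the reduction are classical obstructions to coloring. The twisted grid for $g=4$ is of the kind that Aboulker et al.~\cite{ABBE18} use for a lower bound in the $\local$ model.

\begin{lemma}\label{lem:gadget}
Let $g\in\{3,4,5\}$. From an $n$-node graph $P$ of maximum degree at most two and distinct nodes $s,t$, one can build in $O(1)$ rounds a graph $\Gamma(P,s,t)$ of size $O(n)$ with the following properties.
\begin{enumerate}[i)]
\item If $s$ and $t$ are connected in $P$, then $\Gamma(P,s,t)$ is not $(7-g)$-colorable.
\item If $P$ consists of two disjoint paths, one ending in $s$ and the other in $t$, then $\Gamma(P,s,t)$ is planar, has girth at least $g$, and is $(7-g)$-colorable.
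\end{enumerate}
\end{lemma}

\begin{proof}
For $g=3$, replace each edge $uv$ of $P$ by a new triangle that is completely joined to $u$ and to $v$. Then add the edge $st$. In a $4$-coloring, $u$ and $v$ must receive the same color, which gives i). In case ii), every block is an edge or $K_5$ minus an edge, so the graph is planar and $4$-colorable.

For $g=5$, subdivide each edge of $P$ once and add the edge $st$. The result contains an odd cycle in case i) and is a path in case ii).

For $g=4$, replace each node $v$ by a $5$-cycle on the nodes $(v,i)$, $i\in\mathbb Z_5$, in cyclic order. For each edge $uv$ of $P$ and each $i$, join $(u,i)$ to $(v,i)$. Also join $(s,i)$ to $(t,-i)$ for each $i$. In case ii), the result is isomorphic to the Cartesian product of a $5$-cycle and a path, which is planar, triangle-free, and $3$-colorable.

For i), suppose that $\varphi$ is a proper coloring with values in $\mathbb Z_3$. Give each directed edge $(y,z)$ the weight in $\{-1,1\}$ that is congruent to $\varphi(z)-\varphi(y)$ modulo $3$. The weight of a directed $4$-cycle is even, divisible by $3$, and at most $4$ in absolute value, so it is zero. Let $W(v)$ be the weight of the cycle of $v$, traversed with increasing $i$. It is odd. Summing over the five $4$-cycles between two neighboring cycles gives $W(u)=W(v)$ for each edge $uv$ of $P$, and $W(s)=-W(t)$. If $s$ and $t$ are connected in $P$, then $W(s)=0$, a contradiction.
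\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists, and let $X$ be one $n$-cycle or two $n/2$-cycles. Fix an edge $e$ of $X$ and an endpoint $s$ of $e$. For every edge $e'$ disjoint from $e$ and both endpoints $t$ of $e'$, run the algorithm on $\Gamma(X-e-e',s,t)$. These $O(n)$ runs take place in parallel, and we abort any run that exceeds the algorithm's time or memory bound. Each output is checked in $O(1)$ rounds. We answer ``two cycles'' if, for some $e'$, both runs return a proper $(7-g)$-coloring.

If $X$ is one cycle, then for every $e'$, the node $s$ is connected in $X-e-e'$ to an endpoint of $e'$. By i), we never answer ``two cycles''. If $X$ consists of two cycles, take $e'$ on the cycle that does not contain $e$. By ii), both runs for $e'$ succeed with high probability. We thus distinguish the two cases in $o(\log n)$ rounds with polynomial total memory, contrary to the conjecture.
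\end{proof}

\section{Open Questions}

\paragraph{Optimal Time and Memory Together}
With linear total memory, each of our $O(\log\log n)$ phases explores the graph from scratch. On forests, optimal time and optimal memory can be achieved together~\cite{GLMPU23}.
\begin{enumerate}
\item[P1] \emph{Can planar graphs be $5$-colored in $O(\log\log n)$ rounds with $O(n)$ total memory?}
\end{enumerate}

\paragraph{Beyond Small Weak Coloring Numbers}
Condition (R1) can fail for graphs of bounded arboricity. Subdivided complete graphs are an example.
\begin{enumerate}
\item[P2] \emph{Does (R2) alone, for a class closed under induced subgraphs, allow list coloring in $\poly\log\log n$ rounds?}
\end{enumerate}

\end{document}
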